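\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ff}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Limiting trajectories of proportions of types in preferential attachment graphs with pairwise contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multi-type preferential attachment model of Antunovi\'c, Mossel and R\'acz when each new vertex takes the type of the winner of a contest between two of its neighbours. For rock-paper-scissors, Haslegrave and Jordan showed that the proportions of the types approach a random cycle. For any number of types, any winning probabilities and any affine attachment parameter, we show that the process is almost surely asymptotic to a single trajectory of the associated vector field, whose starting point has a continuous and strictly positive density. We deduce a necessary and sufficient condition for convergence. For rock-paper-scissors the limit cycle never degenerates, and the density is smooth.
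\end{abstract}

\section{Introduction}

We study a growing network in which every vertex, on arrival, adopts one of finitely many types according to the types of the vertices it joins. Antunovi\'c, Mossel and R\'acz \cite{AMR} defined such models on preferential attachment graphs. They proved that with two types the proportions converge almost surely, and conjectured (Conjecture 3.2) the same for any number of types, the limit being a zero of a vector field attached to the model.

Haslegrave and Jordan \cite{HJ} disproved this with a rule in which the two neighbours of the new vertex play rock-paper-scissors. Their main theorem says that the product of the three normalised total degrees tends to a limit $M\in(0,1/27)$ with full support, and that the limit set is the cycle on which the product equals $M$. When attachment is proportional to degree plus a positive constant, they leave open whether $M$ can vanish. Andrews and Jordan \cite{AJ} later found two nearby rules for which the proportions converge. The closest work with more types is by Laslier and Laslier \cite{LL}, on an urn which corresponds to uniform attachment with contests decided by a tournament. They show that the proportions of types outside the bipartisan set of the tournament tend to zero. If no type beats all others, they obtain non-convergence with positive probability, and with probability one when the bipartisan set contains every type.

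Here we allow any number of types, arbitrary winning probabilities and the whole range of affine attachment. We show that the process follows one trajectory of the vector field for all time, with error $O(\sqrt{\log\log n/n})$ and Gaussian fluctuations, and that the starting point of this trajectory has a continuous positive density. This decides the conjecture for every rule in which the new vertex has two neighbours and copies one of them. For a tournament, the proportions almost surely fail to converge unless one type beats all others. This criterion also holds for uniform attachment, which settles the case left open in \cite{LL}.

We then return to rock-paper-scissors. For every attachment parameter we prove that $M$ lies in $(0,1/27)$ and has a smooth positive density there, and that the motion around the cycle has a limiting phase. We also give examples whose limit sets are almost surely tori of any prescribed dimension.

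Our construction of the trajectory follows the shadowing method of Bena\"{\i}m and Hirsch (see \cite{B96} and Section 8 of \cite{B99}), which needs a bound on how fast trajectories can approach each other. An identity for the Hellinger distance provides a sufficient bound for all our models, up to the boundary of the simplex. For the density we use Gaussian kernels with coefficients frozen along the target trajectory, an idea from the parametrix method (see for example \cite{KM}). The use of entropy and of volume preservation for zero-sum replicator equations goes back to Akin and Losert \cite{AL}, and Lemma \ref{logs} adapts the discrete logarithm argument of \cite{LL}.

\section{Contests in the Antunovi\'c-Mossel-R\'acz framework}

Fix integers $N,m\geq2$, a parameter $\alpha\in(-m,\infty]$ and an antisymmetric $N\times N$ matrix $A=(a_{ij})$ with entries in $[-1,1]$. Let $G_0$ be a finite graph whose vertices have types in $\{1,\ldots,N\}$, with every type present and $\deg(v)+\alpha>0$ for every $v$. To form $G_{n+1}$, sample $m$ vertices of $G_n$ independently with probabilities proportional to $\deg(v)+\alpha$ (uniformly if $\alpha=\infty$), and join a new vertex to them. If the first two have types $i$ and $j$, the new vertex receives type $i$ with probability $(1+a_{ij})/2$, and type $j$ otherwise.

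In the notation of \cite{AMR}, the $i$th entry of $p_{\mathbf u}$ is $\frac{u_i}{m}\bigl(1+\frac{(A\mathbf u)_i}{m-1}\bigr)$. For $m=2$ these are all the rules in which the new vertex takes the type of a neighbour. We call $A$ a \emph{tournament} if $a_{ij}=\pm1$ whenever $i\neq j$.

Write $\Delta$ for the simplex of probability vectors in $\rr^N$, $\Delta^\circ$ for its relative interior and $V=\{v\in\rr^N:\sum_iv_i=0\}$. Densities on these sets refer to $(N-1)$-dimensional Lebesgue measure. The coordinatewise product of vectors is $u\circ v$.

Let $W_{n,i}$ be the sum of $(\deg(v)+\alpha)/(2m+\alpha)$ over the vertices of type $i$ in $G_n$, and put $c=(m+\alpha)/(2m+\alpha)$. If $\alpha=\infty$, let $W_{n,i}$ be the number of these vertices and put $c=1$. Set
\[s_n=\sum_iW_{n,i}=s_0+n,\qquad t_n=\log s_n,\qquad X_n=W_n/s_n\in\Delta^\circ,\]
and let $\Pi_n$ be the vector of proportions of vertices of each type. If the sampled types are $K_1,\ldots,K_m$ and the new type is $I$, then $W_{n+1}-W_n$ equals
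\[J=c\,e_I+\frac{1-c}{m}\sum_{l=1}^me_{K_l}\in\Delta.\]
Let $(\ff_n)$ be the natural filtration. Given $\ff_n$, with $X_n=x$, the $K_l$ are independent with law $x$, and $I=i$ with probability $x_i(1+(Ax)_i)$. So $J$ has mean $F(x)$, where
\[F_i(x)=x_ig_i(x),\qquad g_i(x)=1+c(Ax)_i=\sum_j(1+ca_{ij})x_j\in[0,2].\]
Let $Q(x)$ be the covariance of $J$, regarded as an operator on $V$. We have
\begin{equation}\label{sa}
X_{n+1}-X_n=\frac{P(X_n)+\eta_{n+1}}{s_{n+1}},\qquad P(x)=F(x)-x=c\,x\circ Ax,
\end{equation}
where $\eta_{n+1}=J-F(X_n)$ is a martingale difference. The vector field $P$ is the replicator field of the zero-sum game $A$. Its flow $(\Phi_t)_{t\in\rr}$ preserves $\Delta^\circ$ and every face of $\Delta$.

By a theorem of Tucker \cite{Tucker} on antisymmetric matrices, there is $p\in\Delta$ such that $b=-Ap$ is non-negative and $p+b$ is strictly positive. Let $S$ be the support of $p$. Since $p\cdot b=0$, we have $b_j>0$ exactly when $j\notin S$. Any optimal strategy, that is any $q\in\Delta$ with $Aq\leq0$, has $q\cdot b=p\cdot Aq\leq0$ and so is supported in $S$. Thus $S$ consists of the types used by some optimal strategy; for a tournament it is the bipartisan set. Finally, let
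\[Z=\{j:a_{ij}=1\text{ for all }i\in S\}.\]

\section{General contest model}

\subsection{Limiting behaviour}

Our main result holds under the condition
\begin{equation}\label{hyp}
\alpha<\infty\quad\text{or}\quad Z=\emptyset.
\end{equation}
The one remaining case is dealt with in Section \ref{sec:uniform}. The fluctuations are described by the operator
\begin{equation}\label{sigma}
\Sigma(x)=\int_0^\infty e^{-t}\,D\Phi_t(x)^{-1}Q(\Phi_tx)\,D\Phi_t(x)^{-\top}\dd t
\end{equation}
on $V$, which is finite and positive definite for $x\in\Delta^\circ$ by Lemma \ref{cov} below.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There is a random point $\xi\in\Delta^\circ$ such that, with $Y_n=\Phi_{t_n}\xi$, the following hold.
\begin{enumerate}
\item[(i)] Almost surely, for every type $i$, we have $X_{n,i}/Y_{n,i}\to1$ and
\[X_{n,i}=Y_{n,i}+O\Bigl(\sqrt{Y_{n,i}\log\log n/n}\Bigr).\]
\item[(ii)] The law of $\xi$ has a continuous, strictly positive density on $\Delta^\circ$.
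\item[(iii)] The vector $\sqrt{s_n}\,\Sigma(X_n)^{-1/2}(Y_n-X_n)$ converges in law to a standard Gaussian on $V$.
\end{enumerate}
\end{theorem}

\begin{remark}
Replacing $t_n$ by $\log n$ multiplies each $Y_{n,i}$ by $1+O(1/n)$, and so changes nothing. By (i) and (ii), the limit set of $(X_n)$ has a given measurable property almost surely if and only if the limit set of Lebesgue-almost every trajectory has it.
\end{remark}

The criterion for convergence needs no assumption.

\begin{theorem}\label{criterion}
For every $A$ and every $\alpha\in(-m,\infty]$, almost surely $\liminf X_{n,i}>0$ for $i\in S$ and $X_{n,i}\to0$ for $i\notin S$. If $a_{ij}=0$ for all $i,j\in S$, then almost surely $X_n$ converges to a zero of $P$. Otherwise, almost surely $X_n$ does not converge. The same statements hold for $\Pi_n$.
\end{theorem}

For a tournament the first alternative means $|S|=1$, which happens exactly when one type beats all others.

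We derive these results from three propositions. Write
\[d(x,y)=\Bigl(\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\Bigr)^{1/2}\]
for the Hellinger distance on $\Delta$.

\begin{proposition}\label{shadow}
Under \eqref{hyp} there is a random $\xi\in\Delta^\circ$ such that, almost surely, $d(X_n,Y_n)=O(\sqrt{\log\log n/n})$ and $X_{n,i}/Y_{n,i}\to1$ for all $i$.
\end{proposition}

\begin{proposition}\label{density}
This point $\xi$ satisfies (ii) and (iii) of Theorem \ref{main}.
\end{proposition}

\begin{proposition}\label{ode}
Let $A$ and $\alpha$ be arbitrary, and let $x(t)=\Phi_t\zeta$ with $\zeta\in\Delta^\circ$. Then $\inf_{t\geq0}x_i(t)>0$ for $i\in S$, and $x_i(t)\to0$ for $i\notin S$. If $a_{ij}=0$ for all $i,j\in S$, then $x(t)$ converges to a zero of $P$. Otherwise the set of $\zeta$ for which $x(t)$ converges has measure zero.
\end{proposition}

We assume \eqref{hyp} in Sections \ref{sec:sep}--\ref{sec:density} unless we say otherwise. The letters $C$ and $\kappa$ denote positive constants which may change from line to line.

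\subsection{Separation of trajectories}\label{sec:sep}

Put $H(x)=-\sum_{i\in S}p_i\log x_i\geq0$ and $U_h=\{x\in\Delta^\circ:H(x)\leq h\}$. Along a trajectory in $\Delta^\circ$,
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}H(x)=-c\,p\cdot Ax=-c\,b\cdot x\leq0,
\end{equation}
so $U_h$ is forward invariant. On $U_h$ the coordinates in $S$ are bounded away from zero. By \eqref{hyp}, for every $i$ there is $j\in S$ with $1+ca_{ij}>0$. Hence there is $\delta=\delta(h)\in(0,1]$ such that
\begin{equation}\label{delta}
g_i(x)\geq\delta\qquad\text{for all $i$ and all }x\in U_h.
\end{equation}

For $x,y\in\Delta^\circ$ define the Shahshahani norm and a logarithmic distance by
\[\|v\|_x^2=\sum_iv_i^2/x_i,\qquad\rho(x,y)=\max_i|\log(x_i/y_i)|.\]
We have $|v|_1\leq\|v\|_x\leq|v|_1/\sqrt{\min_ix_i}$ and $d(x,y)\leq\|y-x\|_x$. Also
\begin{equation}\label{quad}
P(x+v)=P(x)+DP(x)v+c\,v\circ Av,\qquad DP(x)v=c\,v\circ Ax+c\,x\circ Av.
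\end{equation}
As $|(Av)_i|\leq|v|_1$, it follows that
\begin{equation}\label{bounds}
\begin{gathered}
\|P(x)\|_x\leq1,\qquad\|DP(x)v\|_x\leq2\|v\|_x,\qquad\|v\circ Av\|_x\leq\|v\|_x^2,\\
\|(DP(x)-DP(y))v\|_x\leq4\rho(x,y)\|v\|_x\quad\text{if }\rho(x,y)\leq1.
\end{gathered}
\end{equation}
From $\frac{\mathrm d}{\mathrm dt}\log x_i=c(Ax)_i$ and $|x-y|_1\leq2\rho(x,y)$ we get
\begin{equation}\label{rho}
\rho(x,\Phi_tx)\leq|t|,\qquad\rho(\Phi_tx,\Phi_ty)\leq e^{2|t|}\rho(x,y).
\end{equation}
Consequently, if $y_n=\Phi_{t_n}\zeta$ and $L_n=D\Phi_{t_{n+1}-t_n}(y_n)$, then
\begin{equation}\label{euler}
y_{n+1}=y_n+\frac{P(y_n)}{s_{n+1}}+O(n^{-2}),\qquad L_n=\Id+\frac{DP(y_n)}{s_{n+1}}+O(n^{-2}),
\end{equation}
where the errors are measured using $\|\cdot\|_{y_n}$ and are uniform in $\zeta\in\Delta^\circ$.

The noise remaining at time $t=t_n$ has size $e^{-t/2}$. The next lemma shows that trajectories cannot approach each other that quickly.

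\begin{lemma}\label{expand}
For $x\in U_h$, $y\in\Delta$, $v\in V$ and $t\geq0$,
\begin{gather}
e^{\delta t/4}d(x,y)\leq e^{t/2}d(\Phi_tx,\Phi_ty)\leq e^td(x,y),\label{exp1}\\
e^{-(1-\delta)t}\|v\|_x^2\leq\|D\Phi_t(x)v\|_{\Phi_tx}^2\leq e^t\|v\|_x^2.\label{exp2}
\end{gather}
\end{lemma}

\begin{proof}
Let $x$ and $y$ move with the flow. Since $d(x,y)^2=2-2\sum_i\sqrt{x_iy_i}$ and $(x+y)\cdot A(x+y)=0$,
\[\frac{\mathrm d}{\mathrm dt}d(x,y)^2=-c\sum_i\sqrt{x_iy_i}\,(A(x+y))_i=\frac c2\sum_i(\sqrt{x_i}-\sqrt{y_i})^2(A(x+y))_i.\]
Equivalently,
\[\frac{\mathrm d}{\mathrm dt}\bigl(e^td(x,y)^2\bigr)=e^t\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\,\frac{g_i(x)+g_i(y)}2.\]
The last factor lies in $[\delta/2,2]$, which gives \eqref{exp1}. If $\dot v=DP(x)v$, then \eqref{quad} and $v\cdot Av=0$ give $\frac{\mathrm d}{\mathrm dt}\|v\|_x^2=\sum_i(g_i(x)-1)v_i^2/x_i$, and \eqref{exp2} follows.
\end{proof}

\subsection{The limiting trajectory}

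We first show that the process stays in some $U_h$.

\begin{lemma}\label{logs}
Whether or not \eqref{hyp} holds, almost surely
\begin{equation}\label{logW}
\log W_{n,i}-\sum_{k<n}\frac{g_i(X_k)}{s_k}
\end{equation}
has a finite limit for every $i$, and both $\sup_nH(X_n)$ and $\sum_kb\cdot X_k/s_k$ are finite.
\end{lemma}

\begin{proof}
Let $\theta_k=(W_{k+1,i}-W_{k,i})/W_{k,i}$, so that $\ee(\theta_k\mid\ff_k)=g_i(X_k)/s_k$. The increments of $W_{k,i}$ lie in $[0,1]$, and therefore
\[\sum_k\theta_k^2\leq\Bigl(1+\frac1{W_{0,i}}\Bigr)\sum_k\Bigl(\frac1{W_{k,i}}-\frac1{W_{k+1,i}}\Bigr)\leq\Bigl(1+\frac1{W_{0,i}}\Bigr)\frac1{W_{0,i}}.\]
Thus the martingale $\sum_{k<n}(\theta_k-g_i(X_k)/s_k)$ is bounded in $L^2$ and converges. As $0\leq\theta_k-\log(1+\theta_k)\leq\theta_k^2$, so does \eqref{logW}.

Now $\log s_n-\sum_{k<n}1/s_k$ converges, and $\sum_ip_ig_i(x)=1+c\,b\cdot x$. Averaging \eqref{logW} with weights $p_i$ therefore shows that $H(X_n)+c\sum_{k<n}b\cdot X_k/s_k$ converges. Both terms are non-negative, so both are bounded.
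\end{proof}

\begin{proof}[Proof of Proposition \ref{shadow}]
Constants in this proof may be random. By Lemma \ref{logs}, all the $X_n$ lie in a single set $U_h$. Since $\delta\leq g_i\leq2$ there, the same lemma gives
\begin{equation}\label{growth}
W_{n,i}\geq\kappa n^\delta\quad\text{and}\quad W_{2n,i}\leq5W_{n,i}\qquad\text{for all large }n.
\end{equation}

Let $\nu=2^k$ and $x=X_\nu$. For $\nu\leq n\leq2\nu$ put $y_n=\Phi_{t_n-t_\nu}x$. We claim that, almost surely,
\begin{equation}\label{block}
\eps_k:=\max_{\nu\leq n\leq2\nu}\sqrt{s_n}\,d(X_n,y_n)=O(\sqrt{\log k}).
\end{equation}
By \eqref{rho}, $\rho(x,y_n)\leq\log2$. The identity
\[P(X_n)-P(y_n)=c\,(X_n-y_n)\circ AX_n+c\,y_n\circ A(X_n-y_n)\]
then gives $\|P(X_n)-P(y_n)\|_x\leq3\|X_n-y_n\|_x$. Set $\mathcal M_n=\sum_{j=\nu+1}^n\eta_j/s_j$. By \eqref{sa}, \eqref{euler} and the discrete Gronwall inequality,
\[\max_nd(X_n,y_n)\leq\sqrt2\max_n\|X_n-y_n\|_x\leq C\Bigl(\max_n\|\mathcal M_n\|_x+\frac1\nu\Bigr).\]

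Freedman's inequality \cite{Freedman} states that a martingale started at zero, with increments at most $1$ in modulus, has probability at most $2\exp(-a^2/(2a+2\sigma^2))$ of reaching modulus $a$ while the sum of its conditional variances is at most $\sigma^2$. The martingale $\nu\mathcal M_{n,i}$ has such increments. Its conditional variances sum to at most $2W_{2\nu,i}$, because $\ee(\eta_{j+1,i}^2\mid\ff_j)\leq2X_{j,i}$. Condition on $\ff_\nu$, and take $\sigma^2=10W_{\nu,i}$ and $a=7\sqrt{W_{\nu,i}\log k}$. If $W_{\nu,i}\geq49\log k$, the bound is at most $2k^{-2}$. By the Borel--Cantelli lemma and \eqref{growth}, almost surely $\nu\max_n|\mathcal M_{n,i}|\leq7\sqrt{W_{\nu,i}\log k}$ for all large $k$. Hence $\max_n\|\mathcal M_n\|_x=O(\sqrt{\log k/\nu})$, proving \eqref{block}.

For $\zeta\in\Delta$ put $r_k(\zeta)=\sqrt{s_{2^k}}\,d(X_{2^k},\Phi_{t_{2^k}}\zeta)$. The differences $t_{2^{k+1}}-t_{2^k}$ are bounded away from zero. So the lower bound in \eqref{exp1} and the triangle inequality give $\theta<1$ such that
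\[r_k(\zeta)\leq\theta\bigl(\eps_k+r_{k+1}(\zeta)\bigr)\qquad\text{for all $k$ and }\zeta.\]
Choose $\zeta_l$ with $r_l(\zeta_l)=0$. For $k\leq l$ we get $r_k(\zeta_l)\leq\sum_{j\geq k}\theta^{j-k+1}\eps_j$, which is $O(\sqrt{\log k})$. The same bound holds for any subsequential limit $\xi\in\Delta$ of $(\zeta_l)$. For $2^k\leq n\leq2^{k+1}$, the upper bound in \eqref{exp1} now gives
\[\sqrt{s_n}\,d(X_n,Y_n)\leq\eps_k+2r_k(\xi)=O(\sqrt{\log\log n}).\]
Thus $\sqrt{s_nY_{n,i}}=\sqrt{W_{n,i}}+O(\sqrt{\log\log n})$, and $Y_{n,i}/X_{n,i}\to1$ by \eqref{growth}. In particular $\xi\in\Delta^\circ$, since faces are invariant. Finally, \eqref{exp1} with $x=\xi$ shows that $\xi=\lim\Phi_{-t_n}X_n$, so $\xi$ is measurable.
\end{proof}

\subsection{Distribution of the limiting trajectory}\label{sec:density}

Let $\Gamma(x)=\operatorname{diag}(x)-xx^\top$, acting on $V$. Then $v\cdot\Gamma(x)^{-1}v=\|v\|_x^2$ and $u\cdot\Gamma(x)u=\min_a\sum_ix_i(u_i-a)^2$. We write $\preceq$ for the order of quadratic forms. When $x$ is replaced by $y$, the probability of each value of $J$ changes by a factor of at most $e^{m\rho(x,y)}$. Since a variance is a minimal mean square deviation, this gives
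\begin{equation}\label{Qcont}
Q(y)\preceq e^{m\rho(x,y)}Q(x).
\end{equation}

\begin{lemma}\label{cov}
For $x\in U_h$ we have $\kappa\Gamma(x)\preceq Q(x)\preceq2\Gamma(x)$ and $\kappa\Gamma(x)\preceq\Sigma(x)\preceq C\Gamma(x)$, with constants depending on $h$. For every $\eps>0$ there is $\eps'>0$ such that $\Sigma(y)\preceq(1+\eps)\Sigma(x)$ whenever $x,y\in U_h$ and $\rho(x,y)<\eps'$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $(u\cdot J-a)^2\leq\sum_iJ_i(u_i-a)^2$, so $Q\preceq2\Gamma$. For the lower bound, choose $l$ with $x_l\geq1/N$, and add a constant to the entries of $u$ so that $u_l=0$. Then $u\cdot J=0$ with probability at least $N^{-m}$, and by Cauchy--Schwarz $\Var(u\cdot J)\geq N^{-m}\ee(u\cdot J)^2$. With probability at least $N^{1-m}x_i$ we have $K_1=i$ and $K_2=\cdots=K_m=l$, and then $|u\cdot J|\geq(1-c)|u_i|/m$. This gives $\ee(u\cdot J)^2\geq\kappa\sum_ix_iu_i^2$ if $c<1$. If $c=1$, the same follows from $\ee(u\cdot J)^2=\sum_ix_ig_i(x)u_i^2$ and \eqref{delta}. Hence $Q\succeq\kappa\Gamma$.

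Inverting the quadratic forms in \eqref{exp2} gives
\[e^{-t}\Gamma(x)\preceq D\Phi_t(x)^{-1}\Gamma(\Phi_tx)D\Phi_t(x)^{-\top}\preceq e^{(1-\delta)t}\Gamma(x).\]
So the integrand in \eqref{sigma} lies between $\kappa e^{-2t}\Gamma(x)$ and $2e^{-\delta t}\Gamma(x)$, and the bounds on $\Sigma$ follow.

For the last statement, use linear coordinates on $V$ in which $\Gamma(x)=\Id$. Fix $\tau$, and let $\rho=\rho(x,y)\leq e^{-2\tau}$. The range $t>\tau$ contributes $O(e^{-\delta\tau})$ to both $\Sigma(x)$ and $\Sigma(y)$. For $t\leq\tau$, the norms at $\Phi_tx$ and $\Phi_ty$ are comparable to $\|\cdot\|_x$ by \eqref{rho}, with constants depending only on $\tau$. By \eqref{bounds}, \eqref{rho} and \eqref{Qcont}, the matrices $DP$ and $Q$ at these two points are $O_\tau(1)$ and differ by $O_\tau(\rho)$. By Gronwall's inequality the same is true of $D\Phi_t(x)^{-1}$ and $D\Phi_t(y)^{-1}$. Thus $\Sigma(y)-\Sigma(x)=O(e^{-\delta\tau})+O_\tau(\rho)$, which suffices because $\Sigma(x)\succeq\kappa\,\Id$.
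\end{proof}

Let $\varphi_\Sigma$ denote the centred Gaussian density on $V$ with covariance $\Sigma$, and let $\varphi=\varphi_{\Id}$. For $x\in\Delta$ and $\zeta\in\Delta^\circ$ put
\[k_n(x,\zeta)=\det D\Phi_{t_n}(\zeta)\;\varphi_{\Sigma(y_n)/s_n}(x-y_n),\qquad y_n=\Phi_{t_n}\zeta.\]
This will approximate the density of $\xi$ at $\zeta$ given $X_n=x$. We first show that it is almost a martingale.

\begin{lemma}\label{step}
Let $K\subset U_h$ be compact. There are constants $C,\kappa,n_0$ such that, for $l\geq n\geq n_0$ and $\zeta\in K$,
\[\bigl|\ee(k_l(X_l,\zeta)\mid\ff_n)-k_n(X_n,\zeta)\bigr|\leq Cn^{-\delta/4}k_n(X_n,\zeta)+Ce^{-\kappa\log^2n}.\]
\end{lemma}

\begin{proof}
All estimates are uniform in $\zeta\in K$. Condition on $X_n=x$. By iteration, it is enough to prove that for large $n$
\begin{equation}\label{onestep}
\bigl|\ee k_{n+1}(X_{n+1},\zeta)-k_n(x,\zeta)\bigr|\leq n^{-1-\delta/4}k_n(x,\zeta)+e^{-\kappa\log^2n}.
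\end{equation}
Put $v=x-y_n$ and $r=\sqrt{s_n}\|v\|_{y_n}$. By \eqref{delta},
\begin{equation}\label{ymin}
s_ny_{n,i}\geq\zeta_is_n^\delta\geq\kappa n^\delta.
\end{equation}
The eigenvalues of $\Gamma(y_n)$ lie in $[\min_iy_{n,i},1]$, and $\det D\Phi_t=e^{O(t)}$. So Lemma \ref{cov} gives
\begin{equation}\label{size}
n^{-C}e^{-Cr^2}\leq k_n(x,\zeta)\leq n^Ce^{-\kappa r^2}.
\end{equation}

Suppose that $r>\log n$. By \eqref{ymin}, both $X_{n+1}-x$ and $y_{n+1}-y_n$ are $O(n^{-1/2})$ in $\|\cdot\|_{y_n}$, so the value of $r$ at time $n+1$ is at least $\frac12\log n$. Then \eqref{onestep} follows from \eqref{size}.

Suppose instead that $r\leq\log n$. Then $\rho(x,y_n)=O(n^{-\delta/2}\log n)$ by \eqref{ymin}. By \eqref{sa}, \eqref{quad}, \eqref{bounds} and \eqref{euler},
\[X_{n+1}-y_{n+1}=L_nv+\frac{\eta_{n+1}}{s_{n+1}}+w,\]
where $w$ is non-random and $\|w\|_{y_n}=O(n^{-2}\log^2n)$. Let $B=(\Sigma(y_{n+1})/s_{n+1})^{-1/2}$, so that $|Bz|\leq C\sqrt n\|z\|_{y_n}$ for $z\in V$. Set
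\[u=BL_nv,\qquad\Theta=B\Bigl(\frac{\eta_{n+1}}{s_{n+1}}+w\Bigr),\qquad R=\frac{BQ(y_n)B}{s_{n+1}^2}.\]
Then $u=O(\log n)$ and $R=O(1/n)$. From \eqref{ymin} and \eqref{Qcont},
\[\Theta=O(n^{-\delta/2}),\qquad\ee\Theta=O(n^{-3/2}\log^2n),\qquad\ee\Theta\Theta^\top=R+O(n^{-1-\delta/2}\log n).\]
In particular $\ee|\Theta|^3=O(n^{-1-\delta/2})$. Expanding $\exp(-u\cdot\Theta-|\Theta|^2/2)$ gives
\begin{equation}\label{taylor1}
\frac{\ee\varphi(u+\Theta)}{\varphi(u)}=1+\frac{u\cdot Ru-\tr R}2+O(n^{-1-\delta/2}\log^3n).
\end{equation}

Next split the integral defining $\Sigma(y_n)$ at $t_{n+1}-t_n$. The part beyond this point is $(s_n/s_{n+1})L_n^{-1}\Sigma(y_{n+1})L_n^{-\top}$. In coordinates with $\Gamma(y_n)=\Id$, the part before it is $Q(y_n)/s_{n+1}+O(n^{-2})$, by \eqref{bounds}, \eqref{rho} and \eqref{Qcont}. Hence
\[s_n^{-1}BL_n\Sigma(y_n)L_n^\top B=\Id+R',\qquad R'=R+O(n^{-2}),\]
and so
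\begin{equation}\label{taylor2}
\frac{\varphi_{\Id+R'}(u)}{\varphi(u)}=1+\frac{u\cdot Ru-\tr R}2+O(n^{-2}\log^4n).
\end{equation}
With $\beta=\det B\,\det D\Phi_{t_{n+1}}(\zeta)$, we have exactly $k_{n+1}(X_{n+1},\zeta)=\beta\varphi(u+\Theta)$ and $k_n(x,\zeta)=\beta\varphi_{\Id+R'}(u)$. Comparing \eqref{taylor1} with \eqref{taylor2} proves \eqref{onestep}.
\end{proof}

We also need to know that $k_n(X_n,\cdot)$ concentrates at $\xi$. Write $u_n(y)=\sqrt{s_n}\,\Sigma(X_n)^{-1/2}(y-X_n)$.

\begin{lemma}\label{identify}
Let $\psi$ be continuous with compact support in $\Delta^\circ$, and let $\chi$ be bounded and continuous on $V$. Then the integrals
\[\int\psi(\zeta)\,\chi(u_n(\Phi_{t_n}\zeta))\,k_n(X_n,\zeta)\dd\zeta,\qquad n\geq1,\]
are bounded by a non-random constant, and converge almost surely to $\psi(\xi)\int\chi\varphi$.
\end{lemma}

\begin{proof}
Substituting $y=\Phi_{t_n}\zeta$ turns the integral into
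\[\int_{\Delta^\circ}\psi(\Phi_{-t_n}y)\,\chi(u_n(y))\,\varphi_{\Sigma(y)/s_n}(X_n-y)\dd y.\]
The integrand vanishes outside a non-random set $U_h$. By Lemma \ref{cov}, its modulus is at most
\[Cs_n^{(N-1)/2}(\det\Gamma(y))^{-1/2}\exp\bigl(-\kappa s_nd(X_n,y)^2\bigr).\]
The map $y\mapsto(2\sqrt{y_i})_i$ takes the Riemannian metric $\|\cdot\|_y$ to the round metric on a sphere. It takes $(\det\Gamma(y))^{-1/2}\dd y$ to surface measure, and $2d$ to chordal distance. A ball of radius $r$ has surface measure at most $Cr^{N-1}$. So the integrals are bounded, and the region $\sqrt{s_n}\,d(X_n,y)>\Lambda$ contributes an amount tending to $0$ as $\Lambda\to\infty$, uniformly in $n$.

Fix $\Lambda$ and consider the other region; the following limits are uniform over it. By \eqref{growth}, $\rho(X_n,y)\to0$. So for large $n$ the points $X_n$ and $y$ lie in one random set $U_{h'}$, and $\Sigma(y)$ lies between $(1\pm o(1))\Sigma(X_n)$ by Lemma \ref{cov}. Also $\Phi_{-t_n}y\to\xi$, by Proposition \ref{shadow} and \eqref{exp1} with $x=\xi$. In the variable $u=u_n(y)$, the region eventually lies between the balls of radii $\kappa\Lambda$ and $C\Lambda$ about the origin, with constants depending only on $h'$. The integrand becomes $(\psi(\xi)+o(1))\chi(u)\varphi(u)\dd u$. Let $n\to\infty$ and then $\Lambda\to\infty$.
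\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Let $f_n(\zeta)=\ee k_n(X_n,\zeta)$. This is continuous, since $X_n$ takes finitely many values and $\Sigma$ is continuous. Every compact subset of $\Delta^\circ$ lies in some $U_h$. Taking expectations in Lemma \ref{step} shows first that $(f_n)$ is uniformly bounded on such a set, and then that it is uniformly Cauchy there. Let $f$ be the continuous limit. Lemma \ref{identify} with $\chi=1$ and bounded convergence give $\int\psi f=\ee\psi(\xi)$. So $f$ is the density of $\xi$.

For positivity, fix $\zeta$ and take $n$ large. By \eqref{ymin} the numbers $s_ny_{n,i}-W_{0,i}$ are positive, and their sum is $n$. Round them up or down to integers $l_i$ with sum $n$. At any step, all sampled vertices have type $i$ with positive probability, and then $J=e_i$. Hence the event $\{W_{n,i}=W_{0,i}+l_i\text{ for all }i\}$ has positive probability. On it,
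\[s_n\|X_n-y_n\|_{y_n}^2\leq\sum_i(s_ny_{n,i})^{-1}\leq1,\]
so $k_n(X_n,\zeta)\geq n^{-C}$ by \eqref{size}. If $n$ is large enough, Lemma \ref{step} gives $\ee(k_l(X_l,\zeta)\mid\ff_n)\geq\frac12n^{-C}$ on this event, for all $l\geq n$. As $k_l\geq0$, we conclude that $f(\zeta)>0$.

For (iii), take $\psi$ and $\chi$ as in Lemma \ref{identify}, and put $\psi_n(\zeta)=\psi(\zeta)\chi(u_n(\Phi_{t_n}\zeta))$. On each of the finitely many atoms of $\ff_n$ this is a fixed test function. So by Lemmas \ref{identify} and \ref{step},
\begin{align*}
\ee(\psi_n(\xi)\mid\ff_n)&=\lim_{l\to\infty}\int\psi_n(\zeta)\,\ee(k_l(X_l,\zeta)\mid\ff_n)\dd\zeta\\
&=\int\psi_n(\zeta)k_n(X_n,\zeta)\dd\zeta+O(n^{-\delta/4}).
\end{align*}
By Lemma \ref{identify} again, $\ee\bigl(\psi(\xi)\chi(u_n(Y_n))\bigr)\to\ee\psi(\xi)\int\chi\varphi$. Letting $\psi$ increase to $1$ gives (iii).
\end{proof}

\subsection{Convergent trajectories}

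It remains to find out which trajectories converge. We show that any convergent trajectory converges exponentially fast, and that this is incompatible with preservation of volume unless $A$ vanishes on $S\times S$.

\begin{proof}[Proof of Proposition \ref{ode}]
By \eqref{lyap}, the coordinates in $S$ are bounded away from zero and the others are integrable over $[0,\infty)$. Being Lipschitz, the latter tend to $0$. If $A$ vanishes on $S\times S$, then for $i\in S$ the derivative of $\log x_i$ is $c\sum_{j\notin S}a_{ij}x_j$, which is integrable. So $x(t)$ converges to a point supported on $S$, and such a point is a zero of $P$.

Now suppose that $a_{ij}\neq0$ for some $i,j\in S$, and that $x(t)\to q$. The support of $q$ is $S$, and $t^{-1}\log x_l(t)\to c(Aq)_l$ for each $l$. So $(Aq)_l=0$ for $l\in S$, and every $x_l$ with $(Aq)_l\neq0$ decays exponentially. The relative entropy $\sum_{l\in S}q_l\log(q_l/x_l(t))$ tends to $0$ and has derivative $c\,x(t)\cdot Aq$, so it also decays exponentially. By Pinsker's inequality so does $|x(t)-q|_1$. Since $(Aq)_i=0$, there is a positive integer $k$ such that
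\begin{equation}\label{fast}
|(Ax(t))_i|\leq ke^{-t/k}x_j(t)\qquad\text{for all }t\geq0.
\end{equation}

Put $\sigma_l(u)=e^{u_l}/\sum_re^{u_r}$ for $u\in\rr^N$. The map $\sigma$ takes solutions of $\dot u=cA\sigma(u)$ to trajectories of $P$. This lifted flow preserves volume: $D\sigma$ is symmetric, so $\tr(A\,D\sigma)=0$. Let $E_k$ be the set of $u(0)\in[-k,k]^N$ for which $x(t)=\sigma(u(t))$ satisfies \eqref{fast}. At time $t$, every point of its image lies in $[-k-t,k+t]^N$ and satisfies
\[\Bigl|a_{ij}+e^{-u_j}\sum_{l\neq j}a_{il}e^{u_l}\Bigr|\leq ke^{-t/k}.\]
As $a_{ij}\neq0$, for large $t$ this confines $u_j$ to an interval of length $O(e^{-t/k})$ once the other coordinates are fixed. So $E_k$ has volume $O(t^{N-1}e^{-t/k})$ for all large $t$, and is null. The sets $E_k$ cover the preimage under $\sigma$ of the set of convergent starting points, which is therefore null too.
\end{proof}

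\begin{proof}[Proof of Theorem \ref{main}, and of Theorem \ref{criterion} under \eqref{hyp}]
Theorem \ref{main} follows from Propositions \ref{shadow} and \ref{density}, since $|X_{n,i}-Y_{n,i}|\leq d(X_n,Y_n)(\sqrt{X_{n,i}}+\sqrt{Y_{n,i}})$. With Proposition \ref{ode} it gives Theorem \ref{criterion} for $X_n$.

The strong law for bounded martingale differences gives
\[\Pi_{n,i}=\frac1n\sum_{k<n}X_{k,i}(1+(AX_k)_i)+o(1),\qquad X_n=c\,\Pi_n+\frac{1-c}n\sum_{k<n}X_k+o(1).\]
Since $x_i^2\leq x_i(1+(Ax)_i)\leq2x_i$, the first formula gives the statements about individual coordinates of $\Pi_n$. By the second, $X_n\to q$ implies $\Pi_n\to q$. Conversely, $\Pi_n\to q$ implies $\limsup|X_n-q|\leq(1-c)\limsup|X_n-q|$, and so $X_n\to q$.
\end{proof}

\subsection{Uniform attachment}\label{sec:uniform}

When \eqref{hyp} fails, the types in $Z$ eventually stop appearing, and we compare the process with the model on the other types. Let $Z'=\{1,\ldots,N\}\setminus Z$, which contains $S$.

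\begin{theorem}\label{uniform}
Suppose that $\alpha=\infty$ and $Z\neq\emptyset$. Almost surely only finitely many vertices have a type in $Z$. There is a random point $\xi$ in the relative interior of the face spanned by $Z'$ for which Theorem \ref{main}(i) holds for all $i\in Z'$. Its law is equivalent to Lebesgue measure on that face.
\end{theorem}

\begin{proof}
For $j\in Z$ we have $g_j(x)\leq2\sum_{i\notin S}x_i$, so $W_{n,j}$ is bounded by Lemma \ref{logs}. If $|Z'|=1$ we are done. Otherwise consider the reduced model with types $Z'$. It has the same $p$ and $S$, and it satisfies \eqref{hyp}.

Fix $\nu\geq1$ and a possible value of $W_\nu$. A sequence of types from $Z'$ for the later vertices determines the states $X_n$ of the full model. It also determines the states $\tilde X_n=X_n+O(1/n)$ of the reduced model started from the restriction of $W_\nu$. Let $\tilde\pr$ be the law of the sequence in the reduced model. Let $\pr'$ be its conditional law in the full model, restricted to sequences avoiding $Z$. We claim that $\pr'$ and $\tilde\pr$ have the same null sets.

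Let $\lambda_n=F_I(X_n)/F_I(\tilde X_n)>0$, where $I$ is the type added at step $n+1$. The likelihood ratio up to time $n$ is $\Lambda_n=\prod_{k=\nu}^{n-1}\lambda_k$. Let $\mathcal E_\delta$ be the event that $g_i(X_n)$ and $g_i(\tilde X_n)$ are at least $\delta$ for all $i\in Z'$ and $n\geq\nu$. By Lemma \ref{logs} and the definition of $Z$, the union of the $\mathcal E_\delta$ over $\delta>0$ carries both measures. Whenever these inequalities hold at time $n$, we have $\lambda_n=1+O(1/n)$. Moreover
\begin{equation}\label{leak}
\tilde\ee(\lambda_n\mid\ff_n)=1-\sum_{j\in Z}F_j(X_n)\leq1,
\end{equation}
so at such times $\tilde\ee(\lambda_n^2\mid\ff_n)\leq1+O(n^{-2})$. Hence $\Lambda_n$, set to zero once one of the inequalities fails, is bounded in $L^2(\tilde\pr)$. By Cauchy--Schwarz, $\pr'(\mathcal B\cap\mathcal E_\delta)\leq C\tilde\pr(\mathcal B)^{1/2}$ for cylinder events $\mathcal B$, and hence for all events by the monotone class theorem. So $\pr'\ll\tilde\pr$.

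Conversely, the sum in \eqref{leak} is $O(b\cdot\tilde X_n/n+n^{-2})$, which is $\tilde\pr$-almost surely summable by Lemma \ref{logs}. So are $(\lambda_n-1)^2$ and the conditional variances of $\lambda_n$. Thus $\sum(\lambda_n-1)$ converges, and $\Lambda_n$ has a positive limit $\Lambda_\infty$. Fatou's lemma gives $\pr'\geq\Lambda_\infty\tilde\pr$, which proves the claim.

Now apply Theorem \ref{main} to the reduced model. Its clock differs from $t_n$ by $O(1/n)$, and $X_{n,i}/\tilde X_{n,i}=1+O(1/n)$ for $i\in Z'$; neither affects (i). This proves the result on each of the countably many events given by a choice of $\nu$ and $W_\nu$ and the absence of later vertices from $Z$. Their union has probability one.
\end{proof}

Theorem \ref{uniform} and Proposition \ref{ode}, applied to the restriction of $A$ to $Z'$, give the remaining case of Theorem \ref{criterion}. Here $\Pi_n=X_n$.

\section{Rock-paper-scissors}

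Take $N=3$ and $a_{21}=a_{32}=a_{13}=1$. Then $p=(\frac13,\frac13,\frac13)$ and $Z=\emptyset$, so \eqref{hyp} holds for all $\alpha$. The main theorem of \cite{HJ} concerns the case $m=2$, $\alpha=0$.

In the coordinates $(x_1,x_2)$ the field $P$ is Hamiltonian, with Hamiltonian $cx_1x_2x_3$. So the flow preserves area, and for $0<\mu<1/27$ the curve $\mathcal C_\mu=\{x\in\Delta:x_1x_2x_3=\mu\}$ is a periodic trajectory. Its period $T(\mu)$ is real analytic, by the implicit function theorem.

\begin{theorem}\label{rps}
For all $m\geq2$ and $\alpha\in(-m,\infty]$, almost surely
\[X_n=\Phi_{\log n}\xi+O\bigl(\sqrt{\log\log n/n}\bigr),\]
where $\xi$ has a strictly positive $C^\infty$ density on $\Delta^\circ$. The product $X_{n,1}X_{n,2}X_{n,3}$ converges to $M=\xi_1\xi_2\xi_3\in(0,1/27)$, and the limit set of $(X_n)$ is $\mathcal C_M$. The law of $M$ has a strictly positive $C^\infty$ density on $(0,1/27)$, with a finite positive limit at $1/27$.
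\end{theorem}

\begin{remark}
That circling takes place on a logarithmic time scale is shown in \cite{HJ}. Theorem \ref{rps} says that each circuit multiplies $n$ asymptotically by $e^{T(M)}$, and that the errors in successive circuits do not accumulate. For general $A$ we prove only continuity of the density.
\end{remark}

\begin{proof}
In view of Theorem \ref{main}, we need only prove that the density $f$ of $\xi$ is smooth, and deduce the statements about the law of $M$. We do this by adding correction terms to $k_n$.

First, the period extends to a smooth positive function $T(x)$ on all of $\Delta^\circ$. Indeed, near the centre the Morse lemma gives coordinates $z$ in which $x_1x_2x_3=1/27-|z|^2$. In these coordinates the flow turns about the origin with a smooth non-zero angular velocity $\omega(z)$. The period is $2\pi$ times the average of $1/|\omega|$ over rotations of $z$, which is smooth. Now differentiate the identity $\Phi_tx=\Phi_{t-kT(x)}x$, with the integer $k$ chosen to make $t-kT(x)$ bounded at the point in question. This shows that the derivatives of $\Phi_t$ of order $l$ are $O((1+|t|)^l)$ on each $U_h$; these sets are now compact and invariant. As $\det D\Phi_t=1$, we may differentiate \eqref{sigma} under the integral, and $\Sigma$ is smooth.

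Put $G_0(y,u)=\varphi_{\Sigma(y)}(u)$. Let $\mathcal G$ consist of the products of $G_0$ with polynomials in $u\in V$ whose coefficients are smooth in $y\in\Delta^\circ$. With $E(y)=DP(y)+\frac12\Id$, define an operator on $\mathcal G$ by
\[\mathcal LG=G+P(y)\cdot\nabla_yG+E(y)u\cdot\nabla_uG+\tfrac12\tr\bigl(Q(y)\nabla_u^2G\bigr).\]
By \eqref{sigma}, the derivative of $\Sigma$ along the flow is $\dot\Sigma=E\Sigma+\Sigma E^\top-Q$. We also have $P\cdot\nabla_yG_0=\frac12\tr(\dot\Sigma\nabla_u^2G_0)$, $\Sigma\nabla_uG_0=-uG_0$ and $\tr E=1$. Together these give $\mathcal LG_0=0$.

We claim that $\mathcal L-j/2$ maps $\mathcal G$ onto $\mathcal G$ for each $j\geq1$. By induction on the degree, $\mathcal G$ is spanned by the functions $w(y)\cdot\nabla_u^lG_0$, where $l\geq0$ and $w:\Delta^\circ\to V^{\otimes l}$ is smooth. Let $w_t(y)=(D\Phi_t(y)^{-1})^{\otimes l}w(\Phi_ty)$. The derivative $\partial_v$ in the variable $u$ and a fixed direction $v$ satisfies $\mathcal L\partial_v=\partial_v\mathcal L-\partial_{Ev}$. Therefore
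\[\mathcal L(w\cdot\nabla_u^lG_0)=\Bigl(\frac{\mathrm dw_t}{\mathrm dt}\Big|_{t=0}-\frac l2w\Bigr)\cdot\nabla_u^lG_0.\]
The tensor field $w^*=-\int_0^\infty e^{-(j+l)t/2}w_t\dd t$ is smooth, by the polynomial bounds above. It satisfies $(\mathcal L-j/2)(w^*\cdot\nabla_u^lG_0)=w\cdot\nabla_u^lG_0$, which proves the claim.

Now put $\eps=s_n^{-1/2}$ and $y=\Phi_{t_n}\zeta$, and condition on $X_n=y+\eps u$. The values of $y$ and $u$ at time $n+1$ are
\[y'=\Phi_{\log(1+\eps^2)}y,\qquad u'=(1+\eps^2)^{-1/2}\bigl(u+\eps(J-F(y))+\eps^3r(y,\eps)\bigr),\]
with $r$ smooth. The vector $J$ takes finitely many values, with probabilities which are polynomials in $y+\eps u$, and its mean is $F(y+\eps u)$. For $G\in\mathcal G$ and any $L\geq2$, Taylor's theorem in $\eps$ therefore gives
\[(1+\eps^2)^{1-j/2}\,\ee G(y',u')=G+\eps^2\bigl(\mathcal L-\tfrac j2\bigr)G+\sum_{l=3}^{L+2}\eps^lG^{[j,l]}+O(\eps^{L+3})\]
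at $(y,u)$, for some $G^{[j,l]}\in\mathcal G$. The remainder is uniform in $y\in U_h$ and in $u$, because every derivative in $\eps$ is bounded by a polynomial in $u$ times $e^{-\kappa|u|^2}$.

Using the claim, choose $G_1,\ldots,G_L\in\mathcal G$ successively with $(\mathcal L-j/2)G_j=-\sum_{i<j}G_i^{[i,j-i+2]}$, and set
\[\hat k_n(x,\zeta)=\sum_{j=0}^Ls_n^{1-j/2}G_j\bigl(y_n,\sqrt{s_n}(x-y_n)\bigr),\qquad\hat f_n(\zeta)=\ee\hat k_n(X_n,\zeta).\]
All terms of order at most $\eps^L$ cancel in the expected increment, so $\hat f_{n+1}-\hat f_n=O(n^{-(L+1)/2})$ on $U_h$. The term $j=0$ of $\hat k_n$ is $k_n$. Treating $|u|\leq\log n$ and $|u|>\log n$ separately gives $|\hat k_n-k_n|\leq n^{-1/4}k_n+o(1)$ uniformly, so $\hat f_n\to f$. Hence $\hat f_n-f=O(n^{-(L-1)/2})$.

On the other hand, the derivatives of $\hat f_n$ of order $l$ are $O(n^{1+l})$, whatever the value of $L$. On a closed disc in $\Delta^\circ$, the interpolation inequality $\|\psi\|_{C^l}^2\leq C\|\psi\|_{C^0}\|\psi\|_{C^{2l}}$ now gives
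\[\|\hat f_{2n}-\hat f_n\|_{C^l}=O(n^{(4l+3-L)/4}).\]
For $L>4l+3$ this is summable over powers of $2$, so $f\in C^l$. As $l$ is arbitrary, $f$ is smooth.

Finally, in terms of $\mu=x_1x_2x_3$ and the time $t$ along $\mathcal C_\mu$, we have $\mathrm dx_1\dd x_2=c\dd\mu\dd t$. So the density of $M$ at $\mu$ is a constant multiple of $\int_0^{T(\zeta)}f(\Phi_t\zeta)\dd t$, for any $\zeta\in\mathcal C_\mu$. This is a smooth positive function of $\zeta\in\Delta^\circ$, including at the centre, and the remaining statements follow.
\end{proof}

\section{Nested rock-paper-scissors}

Our last family of examples has limit sets of higher dimension. It is obtained by repeatedly splitting rock into three subtypes which play rock-paper-scissors among themselves. Take the $2k+1$ types $\mathsf r,\mathsf p_1,\mathsf s_1,\ldots,\mathsf p_k,\mathsf s_k$, and let $R_l=\{\mathsf r\}\cup\{\mathsf p_j,\mathsf s_j:j>l\}$. For $1\leq l\leq k$, let $\mathsf p_l$ beat every type in $R_l$, let every type in $R_l$ beat $\mathsf s_l$, and let $\mathsf s_l$ beat $\mathsf p_l$.

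\begin{theorem}
For this tournament, and any $m\geq2$ and $\alpha\in(-m,\infty]$, the limit set of $(X_n)$ is almost surely a $k$-dimensional torus.
\end{theorem}

\begin{proof}
Put $\pi_l=\sum_{i\in R_{l-1}}x_i$ and $y^l=(\pi_{l+1},x_{\mathsf p_l},x_{\mathsf s_l})/\pi_l$. The map $x\mapsto(y^1,\ldots,y^k)$ is a diffeomorphism from $\Delta^\circ$ to a product of open triangles. Each type outside $R_{l-1}$ has the same result against all members of $R_{l-1}$. So $\dot y^l$ is $\pi_l$ times the rock-paper-scissors field at $y^l$. In particular $P$ has a zero in $\Delta^\circ$, so $S$ contains every type and Theorem \ref{main} applies.

The product $M_l$ of the coordinates of $y^l$ is conserved. Hence the trajectory of $\xi$ lies in the torus $\mathcal C_{M_1}\times\cdots\times\mathcal C_{M_k}$, and $(M_1,\ldots,M_k)$ has a density.

Parametrise $\mathcal C_{M_l}$ by the time $\theta_l\in\rr/T(M_l)\mathbb Z$ of the rock-paper-scissors flow. Then $\dot\theta_1=1$ and $\dot\theta_{l+1}=y_1^l\dot\theta_l$. The function $\chi_l=\frac1{3c}\log(y_2^l/y_3^l)$ satisfies $\mathrm d\chi_l/\mathrm d\theta_l=y_1^l-\frac13$. So the triangular change of variables
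\[\theta_l'=\theta_l-\sum_{j<l}3^{j+1-l}\chi_j(\theta_j)\]
gives $\dot\theta_l'=3^{1-l}$. This is a linear flow with frequencies $3^{1-l}/T(M_l)$.

On $\mathcal C_\mu$ the first coordinate takes a value at least $1/3$ and a value at most $\mu^{1/3}$, so $T(\mu)\to\infty$ as $\mu\to0$ by \eqref{rho}. Thus the analytic function $T$ is non-constant, and its level sets are countable. By Fubini's theorem, every non-trivial rational relation between the frequencies has probability zero. By Kronecker's theorem, the limit set of the trajectory of $\xi$, and hence that of $(X_n)$, is almost surely the whole torus.
\end{proof}

\end{document}
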